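# Cut sizes and two-way modularity of random graphs with arbitrary degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal bi-partitions of random graphs with a prescribed degree sequence. Reichardt and Bornholdt predicted the modularity $Q_2=U_0\langle\sqrt k\rangle/\langle k\rangle$, with $U_0$ the Sherrington–Kirkpatrick ground state energy. We prove that $Q_2=(U+o(1))\langle\sqrt k\rangle/\langle k\rangle$ whenever $\langle\sqrt k\rangle\to\infty$, with no condition on the moments or shape of the degree distribution. The constant $U$ is given by a degree-weighted Parisi formula and is not universal. It tends to $U_0$ only for asymptotically regular degrees, and to $\sqrt{2/\pi}$ for power laws with exponent between $3/2$ and $2$. The same constant governs the maximum cut and the smallest cut into parts of equal volume. For parts with equal numbers of nodes the answer is different. If the rescaled degrees have a density at their median, there is no square root term. We then find the cut-size to within $o(1)$ edges per node, and a linear time algorithm attains it.

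---

A bi-partition of a graph with $N$ nodes and $M$ edges divides the nodes into two groups, and its cut-size counts the edges between them. One asks for the smallest cut under a balance condition, which may refer to the numbers of nodes in the groups or to their volumes, that is, their degree sums. These problems arise in load balancing, circuit layout and clustering. They are NP-hard [1], so their optima on random graphs serve as benchmarks for heuristics.

For Erdős–Rényi graphs of large mean degree $\langle k\rangle$, Fu and Anderson [2] predicted a minimum bisection of $\langle k\rangle/4-U_0\sqrt{\langle k\rangle}/2$ edges per node. Here $U_0\approx0.763$ is the ground state energy of the Sherrington–Kirkpatrick (SK) model. Dembo, Montanari and Sen [3] proved this for Erdős–Rényi and random regular graphs, along with the corresponding result for the maximum cut.

In community detection the balance condition is replaced by a penalty, and one maximizes the modularity [4]. To judge an observed value, one needs the optimum for a random graph with the same degrees. Reichardt and Bornholdt (RB) [5] used the replica method to predict the two-way optimum

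$$Q_2=U_0\,\langle\sqrt k\rangle/\langle k\rangle \tag{1}$$

for general degree distributions, and read off the cut-size from it.

Rigorous results for heterogeneous degrees are less complete. The closest is that of Jagannath, Ko and Sen [6]. They express the maximum cut of a graph with independent edges and a fixed kernel through an inhomogeneous Potts glass, taking the size and then the degree to infinity. For prescribed degrees, the thresholds of extremal cuts [7] and the existence of a limiting maximum bisection [8] are known. The modularity is known up to constant factors for Erdős–Rényi graphs [9], and there are lower bounds for broad classes of degree sequences [10]. Cavity calculations indicate that spin models on dense random graphs retain a dependence on the degree distribution [11].

Here we derive a formula for $Q_2$ that holds uniformly over degree sequences (Theorem 1). We show that (1) is a lower bound and identify exactly when it is attained (Theorem 2). We then solve the problem with equal numbers of nodes, where the cut-size predicted by RB fails already at leading order (Theorem 3).

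We work with the configuration model. Node $i$ receives $k_i$ half-edges, with $1\le k_i\le N$, and the $2M$ half-edges are paired uniformly at random. Loops and multiple edges are kept, and $\langle\cdot\rangle$ denotes an average over nodes. For spins $S_i=\pm1$, put $\omega_i=k_i/2M$ and

$$m(S)=\sum_i\omega_iS_i,\qquad \mathcal E(S)=\sum_{(ij)}S_iS_j,\qquad H(S)=\mathcal E(S)-M\,m(S)^2, \tag{2}$$

where $(ij)$ runs over edges. The cut-size of $S$ is $(M-\mathcal E)/2$ and its modularity is $H/2M$. We study four optima:

- $Q_2=\max_S H/2M$;
- the largest cut $\mathcal C_{\max}$;
- the smallest cut $\mathcal C_{\rm vol}$ whose two volumes differ by at most $k_{\max}$;
- the smallest cut $\mathcal C_2$ with $N/2$ nodes on each side.

The scale of the answer is $L=\sum_ik_i^{1/2}$, and the scale of the error is $T=\sum_ik_i^{1/3}$. Hölder's inequality and $1\le k_i\le N$ give

$$N\le T\le L\le T^{3/4}(2M)^{1/4},\qquad L\sum_ik_i^{2/3}\le 2MT,\qquad T^2\ge 2MN^{1/3},\qquad T\le L\langle\sqrt k\rangle^{-1/3}. \tag{3}$$

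The letter $C$ denotes absolute constants unless stated otherwise.

To describe the answer, let $\gamma$ be a nonnegative, nondecreasing, integrable function on $[0,1)$. Let $\Phi_\gamma$ solve

$$\partial_t\Phi+\tfrac12\left[\partial_x^2\Phi+\gamma(t)(\partial_x\Phi)^2\right]=0,\qquad \Phi(1,x)=|x|, \tag{4}$$

and set $\mathcal P(\gamma)=\Phi_\gamma(0,0)-\frac12\int_0^1t\gamma(t)\,dt$. This Parisi functional is Lipschitz in $L^1$ and has minimum $U_0$ [12]. Its minimizer $\gamma_*$ is unique and nonzero [13]. The replica symmetric value is $\mathcal P(0)=U_{\rm RS}=\sqrt{2/\pi}$. We define $U=U(k)$ by

$$U L=\inf_\gamma\ \sum_i\sqrt{k_i}\;\mathcal P\big(\sqrt{k_i}\,\gamma\big). \tag{5}$$

The first step is to replace the graph by Gaussian couplings. We use Lindeberg's method [14], as does the analysis in [3], and add one edge at a time, as in interpolations for prescribed degrees [15]. Smoothing the maximum at a single temperature would give an error of order $N\langle k\rangle^{1/3}$, which can exceed $L$ for heavy tails. We therefore smooth each spin on its own scale.

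Fix a nonempty set $\Omega$ of configurations and a number $\mu\in[-1,1]$, and write $y_i=S_i-\mu$. For a function $A$ on $\Omega$, define

$$F(A)=\mathbb E_\xi\max_{S\in\Omega}\Big[A(S)+\sum_i\xi_iS_i\Big],$$

where the $\xi_i$ are independent centered Gaussians of standard deviation $k_i^{1/3}$. Then $|F(A)-\max A|\le T$.

**Lemma 1.** *Let $\tau_{ij}=k_i^{-1/3}+k_j^{-1/3}$. The second derivative of $t\mapsto F(A+ty_iy_j)$ is bounded by $C\tau_{ij}$ and is Lipschitz with constant $C\tau_{ij}^2$.*

*Proof.* Let $i\ne j$. Condition on the other fields and maximize over the other spins. If some value of $(S_i,S_j)$ does not occur in $\Omega$, give it a finite energy and let that energy tend to $-\infty$. The bounds below are uniform and survive this limit.

Up to a term affine in $t$, we are left with

$$\psi(J,b,b')=\mathbb E\max_{s,s'=\pm1}\,(Jss'+as+a's').$$

Here $a,a'$ are independent Gaussians with means $b,b'$ and standard deviations $k_i^{1/3},k_j^{1/3}$. The parameters $J,b,b'$ are affine in $t$ with bounded slopes.

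The maximum is Lipschitz in $(J,a,a')$. A derivative in $b$ or $b'$ can be put on the Gaussian density at the cost of a factor $C\tau_{ij}$. This bounds all second and third derivatives that contain $\partial_J$ at most once.

For the others, note that the maximum equals $\max(|a|,|a'|)+|J+Z|$, with $Z=\operatorname{sgn}(aa')\min(|a|,|a'|)$. Hence $\partial_J^2\psi$ is twice the density of $Z$ at $-J$. If $p_a$ is the density of $a$, the density of $Z$ at $z$ is

$$p_a(z)\,\mathbb P(a'>|z|)+p_a(-z)\,\mathbb P(a'<-|z|)+(a\leftrightarrow a').$$

This is at most $C\tau_{ij}$, and it is $C\tau_{ij}^2$-Lipschitz in $(z,b,b')$. When $i=j$, we have $y_i^2=1+\mu^2-2\mu S_i$, and only derivatives in $b$ occur. ∎

With independent standard Gaussians $g_{ij}$, let

$$X_\mu(S)=\sqrt M\sum_{i,j}\sqrt{\omega_i\omega_j}\;g_{ij}\,y_iy_j,\qquad G(k)=\mathbb E\max_{S\in\{\pm1\}^N}X_0(S).$$

The covariance of $X_0$ is $MR^2$, where $R=\sum_i\omega_iS_iS_i'$.

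**Lemma 2.** *If $M(m(S)-\mu)^2\le T$ on $\Omega$, then for either sign*

$$\Big|\,\mathbb E\max_\Omega\Big(\pm\sum_{(ij)}y_iy_j\Big)-\mathbb E\max_\Omega X_\mu\Big|\le CT.$$

*Proof.* List the half-edges in random order and pair consecutive ones. Let $\varphi(n,s)$ be the expectation of $F$ evaluated at $\pm\sum y_iy_j+\sqrt{s/M}\,X_\mu$, where the sum is over the first $n$ edges. It suffices to compare $\varphi(M,0)$ with $\varphi(0,M)$.

After $n<M$ edges, $r=2M-2n$ half-edges remain, of which $r\omega_i'$ belong to node $i$. This count is hypergeometric, so

$$\mathbb E\,\omega_i'=\omega_i,\qquad \mathbb E(\omega_i'-\omega_i)^2\le\omega_i/r,\qquad \mathbb E\|\omega'-\omega\|_1^2\le L^2/(2Mr).$$

The next edge is $(i,j)$ with probability $\nu_{ij}=(r\omega_i'\omega_j'-\delta_{ij}\omega_i')/(r-1)$, and $\sum_{i,j}|\nu_{ij}-\omega_i'\omega_j'|\le4/r$.

Write $F_{ij}'$ and $F_{ij}''$ for derivatives in the direction $y_iy_j$. Taylor expansion and Gaussian integration by parts give

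$$\varphi(n+1,s)-\varphi(n,s)-\partial_s\varphi(n,s)=\mathbb E\sum_{i,j}\Big[\pm\nu_{ij}F_{ij}'+\tfrac12(\nu_{ij}-\omega_i\omega_j)F_{ij}''+O(\nu_{ij}\tau_{ij}^2)\Big]. \tag{6}$$

We bound the three terms in turn.

The derivative $F_{ij}'$ is the $\xi$-average of $y_iy_j$ at the maximizer. On $\Omega$ we have $(\sum_i\omega_i'y_i)^2\le2T/M+8\|\omega'-\omega\|_1^2$. The first term is therefore at most $C[T/M+L^2/(Mr)+1/r]$ in absolute value.

By Lemma 1 and (3), the second term is at most

$$\frac Cr+C\,\mathbb E\sum_ik_i^{-1/3}\big(|\omega_i'-\omega_i|+\omega_i\|\omega'-\omega\|_1\big)\le\frac Cr+\frac{CT}{\sqrt{Mr}}.$$

The third term is at most $C\sum_i\omega_ik_i^{-2/3}\le CT/M$.

Now sum these bounds over $n$. Steps with $r<T$ cost $O(1)$ each, because $|\partial_s\varphi|\le C$ and one edge changes $F$ by at most $4$. For $r\ge T$, the only delicate contribution is

$$\sum_{r\ge T}\frac{L^2}{Mr}\le CT\sqrt{\frac T{2M}}\,\Big(1+\ln\frac{2M}T\Big)\le CT.$$

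So the suprema over $s$ of the absolute values of (6) sum to at most $CT$.

Finally, let $n_t$ be a Poisson process of rate one, and put $\varphi(n,s)=\varphi(M,s)$ for $n>M$. The derivative of $\mathbb E\varphi(n_t,M-t)$ is the expectation of (6) on $\{n_t<M\}$, plus $O(\mathbb P(n_t\ge M))$. The process spends expected time at most one in each state. Its expected time in $\{n\ge M\}$ before $t=M$ is at most $\sqrt M$, and so is $\mathbb E|n_M-M|$. Integrating over $0\le t\le M$ gives $|\varphi(M,0)-\varphi(0,M)|\le CT+C\sqrt M\le CT$. ∎

We next remove the constraint $\Omega$, using two standard tools. The Sudakov–Fernique inequality says that a centered Gaussian process with smaller mean square increments has a smaller expected maximum. Azuma's inequality [16] applies to any graph quantity $Z$ that changes by $O(1)$ when two edges exchange endpoints, and gives

$$\mathbb P(|Z-\mathbb EZ|>x)\le2e^{-x^2/(CM)}. \tag{7}$$

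All the maxima over spins considered here are of this kind.

**Lemma 3.** *Each of $2MQ_2$, $M-2\mathcal C_{\rm vol}$ and $2\mathcal C_{\max}-M$ has expectation $G(k)+O(T)$.*

*Proof.* On $\Omega=\{m=\mu\}$ we have $\sum_{(ij)}y_iy_j=H$, and $X_\mu$ has covariance $M(R-\mu^2)^2$. Its mean square increments are $2M(1-R)(1+R-2\mu^2)\le2M(1-R^2)$, so $\mathbb E\max_\Omega X_\mu\le G$. There are at most $2M+1$ values of $\mu$. Lemma 2, (7) and (3) therefore give

$$\mathbb E\max_S(\pm H)\le G+CT+C\sqrt{M\ln(2M+1)}\le G+CT. \tag{8}$$

Now let $\Omega_0=\{|\sum_ik_iS_i|\le k_{\max}\}$, on which $Mm^2\le N\le T$. Flipping the spins one by one leads from any $S$ to $-S$ through $\Omega_0$. Hence $\Omega_0$ contains at least a fraction $1/(N+1)$ of all configurations.

The law of $X_0$ is invariant under $g_{ij}\to\epsilon_i\epsilon_jg_{ij}$ with $\epsilon_i=\pm1$, so its maximizer is uniform up to sign. Thus $\max_{\Omega_0}X_0=\max X_0$ with probability at least $1/(N+1)$. By Gaussian concentration, the means of these maxima differ by at most $C\sqrt{M\ln(N+1)}\le CT$. Lemma 2 with $\mu=0$ now gives

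$$\mathbb E\max_{\Omega_0}(\pm\mathcal E)\ge G-CT. \tag{9}$$

Since $|\mathcal E-H|\le T$ on $\Omega_0$ and $-\mathcal E\le-H$ everywhere, (8) and (9) enclose all three quantities. ∎

It remains to evaluate $G$. Both $G(k)$ and (5) make sense for arbitrary positive weights $k_i$, with $2M=\sum_i k_i$, and both are homogeneous of degree $1/2$.

Suppose first that the weights take finitely many fixed values $w_s$, in proportions tending to $\lambda_s>0$, and let $\bar w=\sum_s\lambda_sw_s$. Panchenko [17, Theorem 1] proved the Parisi formula for SK models with finitely many species whose coupling variances form a positive semidefinite matrix. For one species it is due to Talagrand [18]. The formula is an infimum over parameters $\zeta_l$, shared by all species, and overlaps $0=q_0^s\le\dots\le q_r^s=1$.

For $\beta X_0$ the variance matrix is asymptotically $\beta^2w_sw_t/2\bar w$, which has rank one. Panchenko's functional then depends on the overlaps only through $q_l=\sum_s\lambda_sw_sq_l^s/\bar w$. Put $\gamma=\beta\zeta_l$ on $[q_l,q_{l+1})$. His recursion for species $s$ has variances $\beta^2w_s(q_{l+1}-q_l)$. After division by $\beta$, it is the Cole–Hopf formula for $\sqrt{w_s}\,\Phi_{\sqrt{w_s}\gamma}(0,0)$, up to a uniform error $O(1/\beta)$ from replacing $\ln2\cosh x$ by $|x|$. His correction term becomes $\frac{\bar w}2\int t\gamma$. Letting $\beta\to\infty$ gives

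$$\frac GN\to\inf_\gamma\sum_s\lambda_s\sqrt{w_s}\,\mathcal P(\sqrt{w_s}\,\gamma). \tag{10}$$

In particular, if $k^{(n)}$ consists of $n$ copies of a fixed list $k$, then $G(k^{(n)})/n\to UL$.

General degrees can be spread over unboundedly many scales. The hubs may carry almost all the volume while contributing almost nothing to $L$. The next lemma covers such cases.

**Lemma 4.** *$|G(k)-UL|/L\to0$ as $L^2/2M\to\infty$, uniformly over lists of positive weights.*

*Proof.* Write $L(B)=\sum_{i\in B}\sqrt{k_i}$. We need three estimates.

(a) *Merging a set $B$ into one node of the same total weight lowers $G$ by between $0$ and $U_{\rm RS}L(B)$.* Merging amounts to fixing the spins of $B$ at $+1$. This replaces $R$ by $R'=R+\sum_{B}\omega_i(1-S_iS_i')$, and

$$2M(1-R^2)\le2M(1-R'^2)+2\sum_Bk_i(1-S_iS_i').$$

The last term is the mean square increment of $\sum_B\sqrt{k_i}\,g_iS_i$, so Sudakov–Fernique applies. Taking $B$ to be all nodes shows that $G\le L$.

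(b) *If $B$ has volume fraction $\eta\le1/2$, then $G(k)=G(k|_{B^c})+U_{\rm RS}L(B)+O(\sqrt\eta\,L)$.* For the lower bound, optimize the spins outside $B$ using only the couplings among them. Then align each spin of $B$ with the field it receives from $B^c$. The expected energy is $\sqrt{1-\eta}\,[G(k|_{B^c})+U_{\rm RS}L(B)]$. For the upper bound, merge $B$ using (a). The merged node exerts a field of variance $\eta k_j$ on node $j$, which adds at most $\sqrt\eta\,L$.

(c) *Multiplying each weight by a factor in $[1,1+\epsilon]$ changes $G$ by at most $\epsilon L$.* Indeed, $G$ increases with each coupling variance, and the variances change by factors between $(1+\epsilon)^{-1}$ and $(1+\epsilon)^2$.

Applying these estimates to $k^{(n)}$ and letting $n\to\infty$ shows that they also hold with $UL$ in place of $G$.

Rescale the weights so that $2M=L$, which then tends to infinity, and fix a small $\epsilon$. We modify the list in three steps.

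1. Delete the set $B_-$ of weights below $\epsilon^2$. Its volume fraction is at most $\epsilon$.
2. Replace the weights above $\epsilon^{-2}$ by weights in $[\epsilon^{-2},2\epsilon^{-2}]$ with the same sum. The old and new sets each contribute at most $\epsilon L$ to $L$, and they merge to the same node.
3. Round every weight up to a power of $1+\epsilon$.

Call the result $k'$. The term $U_{\rm RS}L(B_-)$ is the same for $G$ and $UL$, so (a)–(c) give

$$|G(k)-(UL)(k)|\le|G(k')-(UL)(k')|+C\sqrt\epsilon\,L.$$

The weights of $k'$ lie in a finite set depending only on $\epsilon$, and the length $N'$ of $k'$ is comparable to $L$. Pass to a subsequence on which their proportions converge. By (b), values of vanishing proportion can be deleted at cost $o(N')$.

Then $G(k')/N'$ tends to the limit (10). So does $(UL)(k')/N'$, as one sees by applying (10) to $k'^{(n)}$ with $n$ growing fast enough. Letting $\epsilon\to0$ completes the proof. ∎

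For a degree sequence, $L^2/2M\ge L/\sqrt{k_{\max}}\ge\sqrt N$. Lemmas 3 and 4, together with (3) and (7), now give the main result.

**Theorem 1.** *For every $\epsilon>0$ there is $N_0$ with the following property. For $N\ge N_0$ and every degree sequence with $1\le k_i\le N$, each of $Z=2MQ_2$, $M-2\mathcal C_{\rm vol}$, $2\mathcal C_{\max}-M$ satisfies*

$$|Z-UL|\le\epsilon L+CT$$

*with probability at least $1-2e^{-N^{1/3}/C}$. In particular, whenever $\langle\sqrt k\rangle\to\infty$, with high probability*

$$Q_2=(U+o(1))\frac{\langle\sqrt k\rangle}{\langle k\rangle},\qquad \frac{\mathcal C_{\rm vol}}N=\frac{\langle k\rangle}4-\frac{U+o(1)}2\langle\sqrt k\rangle,\qquad \frac{\mathcal C_{\max}}N=\frac{\langle k\rangle}4+\frac{U+o(1)}2\langle\sqrt k\rangle. \tag{11}$$

Statements that hold with high probability as $N\to\infty$ carry over to uniformly random simple graphs when $\sum_ik_i^2=O(M)$, because the pairing is then simple with probability bounded below [19].

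We can now compare (11) with the earlier predictions. Formula (1) results from exchanging the infimum and the sum in (5). This would let each degree use its own order parameter $\gamma_*/\sqrt k$, whereas all degrees must share one.

To measure the effect, let $\rho$ be the probability distribution that gives mass $\sqrt{k_i}/L$ to the point $u_i=\sqrt{k_i}\,\langle\sqrt k\rangle/\langle k\rangle$. It has mean one, and

$$U=\inf_\gamma\int\mathcal P(u\gamma)\,\rho(du).$$

**Theorem 2.** *Every degree sequence satisfies*

$$U_0\langle\sqrt k\rangle\le U\langle\sqrt k\rangle\le\min\Big\{U_0\sqrt{\langle k\rangle},\ U_{\rm RS}\langle\sqrt k\rangle\Big\}. \tag{12}$$

*Along any sequence of degree sequences, $U\to U_0$ if and only if $\rho\to\delta_1$, and $U\to U_{\rm RS}$ if and only if $\rho\to\delta_0$, in the weak sense.*

*Proof.* The bounds $U_0\le U\le U_{\rm RS}$ follow from $\mathcal P\ge U_0$ and the choice $\gamma=0$.

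Auffinger and Chen [20, Theorem 1] proved that the positive temperature Parisi solution at the origin is concave in $\beta^2$ for a fixed order parameter. Apply this at inverse temperature $\beta\sqrt k$ with order parameter $\gamma/\beta$, for bounded $\gamma$, and let $\beta\to\infty$. It follows that $\sqrt k\,\mathcal P(\sqrt k\gamma)$ is concave in $k$. Jensen's inequality in (5) gives the remaining bound in (12).

For $0<\theta<1$, let $\Psi_\theta(\gamma)$ be the value at the origin of the solution of (4) with terminal value $|x|$ at time $\theta$. The functions $\pm x+\frac12\int_t^1\gamma$ solve the differential equation and lie below $|x|$ at $t=1$. The comparison principle therefore gives

$$\mathcal P(\gamma)\ge\Psi_\theta(\gamma)-\frac12\int_0^\theta t\gamma+\frac12\int_\theta^1(1-t)\gamma,\qquad \mathcal P(\gamma)\ge\frac12\int_0^1(1-t)\gamma. \tag{13}$$

By Brownian scaling, $\Psi_\theta(\gamma)=\sqrt\theta\,\Phi_{\tilde\gamma}(0,0)$ with $\tilde\gamma(t)=\sqrt\theta\,\gamma(\theta t)$. Using $\mathcal P(\tilde\gamma)\ge U_0$ in (13), we obtain

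$$\mathcal P(\gamma)\ge\sqrt\theta\,U_0+\frac{1-\theta}{2\theta}\int_0^\theta t\gamma. \tag{14}$$

Suppose that $\mathcal P(\gamma_n)\to U_0$. By (14), $\limsup\int_0^\theta t\gamma_n\le U_0$ for every $\theta$. Helly's theorem then gives subsequential limits in $L^1_{\rm loc}[0,1)$, and every such limit is integrable. By (13) with $\theta\to1$, every such limit minimizes $\mathcal P$. Hence $\gamma_n\to\gamma_*$ in $L^1_{\rm loc}$.

Fix $\theta$ with $\int_0^\theta\gamma_*>0$ and put $I(\gamma)=\int_0^\theta\gamma\big/\int_0^\theta\gamma_*$. The convergence just proved and the second bound in (13) imply that, for every $\epsilon>0$ and all $\gamma$,

$$|I(\gamma)-1|\le\epsilon+C_\epsilon\,[\mathcal P(\gamma)-U_0].$$

If $U\to U_0$, apply this to $u\gamma$ with $\gamma$ nearly optimal for $\rho$, and integrate. We get $\int|uI(\gamma)-1|\,d\rho\to0$. Since $\rho$ has mean one, $I(\gamma)\to1$ and $\rho\to\delta_1$.

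Conversely, $\rho\to\delta_1$ implies $\int|u-1|\,d\rho\to0$. Choosing $\gamma=\gamma_*$ then gives $U\to U_0$.

Next suppose that $\rho\to\delta_0$. By (13), a nearly optimal $\gamma$ has $\int_0^1(1-t)\gamma\le2$. Since $\Psi_\theta\ge U_{\rm RS}\sqrt\theta$, it follows that $\mathcal P(u\gamma)\ge U_{\rm RS}\sqrt\theta-u/(1-\theta)$. Together with $\mathcal P\ge0$, this yields $U\to U_{\rm RS}$.

If $\rho\not\to\delta_0$, then $\rho([b,1/b])\ge b$ along a subsequence, for some $b>0$. Let $\chi$ be the indicator of $[s,1)$. Since $|\partial_x\Phi|\le1$, we have $\mathcal P(c\chi)\le U_{\rm RS}+c(1-s)^2/4$ for all $c\ge0$. For a Brownian motion $B$, the Cole–Hopf formula reads $\Phi_{c\chi}(0,0)=c^{-1}\mathbb E\ln\mathbb E[e^{c|B_1|}\mid B_s]$. Expanding it at $c=0$ gives

$$\mathcal P(c\chi)=U_{\rm RS}-cA_s+o(c),\qquad A_s=\frac12\int_s^1\Big(t-\frac2\pi\arcsin t\Big)dt.$$

For small $c$, therefore, $U\le U_{\rm RS}-cb^2A_s/2+c(1-s)^2/4$. As $s\to1$, $A_s$ is positive and of order $(1-s)^{3/2}$. Fixing $s$ close to one, and then $c$, keeps $U$ away from $U_{\rm RS}$. ∎

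Thus the RB prediction is a lower bound on $Q_2$, and the Fu–Anderson prediction is an upper bound. Regular and Poisson degrees of diverging mean have $\rho\to\delta_1$, and we recover the constant of [3].

For a power law $k^{-\kappa}$ on $[k_{\min},k_{\max}]$ with $k_{\min}\to\infty$ and $k_{\max}/k_{\min}\to\infty$, there are three cases.

- If $3/2<\kappa\le2$, then $\langle\sqrt k\rangle$ is of order $\sqrt{k_{\min}}$ while $\langle k\rangle\gg k_{\min}$. Hence $\rho\to\delta_0$.
- If $\kappa=3/2$, then $\ln u$ is asymptotically uniform on a growing interval under $\rho$, and again $\rho\to\delta_0$.
- For every other $\kappa$, the limit of $\rho$ is not a point mass.

So the replica symmetric value $\sqrt{2/\pi}$ is exact precisely for $3/2\le\kappa\le2$, and (1) is exact for no $\kappa$. The whole range of $U$ spans less than five percent, which is consistent with the approximate data collapse reported in [5].

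We turn to parts with equal numbers of nodes. RB convert modularity into cut-size by assuming that both parts have the same degree distribution. An optimal bisection need not have this property.

Let $N$ be even, let $k_*$ be a median degree, and let $S^0$ be $+1$ on the half of the nodes with the largest degrees. Among bisections, $S^0$ maximizes $|m|$, with value

$$\mu=m(S^0)=\langle|k-k_*|\rangle/\langle k\rangle.$$

By (2), (7) and (8), for every degree sequence, $\mathcal C_2=\frac M2(1-\mu^2)+O(L)$ with high probability. This differs from $M/2$ at leading order unless $\mu\to0$.

For smooth degree distributions we can go much further. Let $h_i$ be the sum of $S^0_j$ over the neighbors $j$ of $i$, counted with multiplicity. Let $\hat S$ be a bisection that is $+1$ on the $N/2$ nodes with the largest $h_i$. It can be computed in time $O(N+M)$.

**Theorem 3.** *Let $W>0$ have finite mean. Suppose that near its median $w_*$ it has a continuous positive density $f$. For fixed $D$, let the empirical degree distribution and its mean converge, as $N\to\infty$, to those of $\lceil DW\rceil$. There are numbers $\epsilon_D$, tending to zero as $D\to\infty$, such that with high probability*

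$$\left|\frac{\mathcal C_2}N-(1-\mu^2)\left[\frac{\langle k\rangle}4-\frac{w_*f(w_*)}{2\mu}\right]\right|\le\epsilon_D. \tag{15}$$

*Moreover, the cut-size of $\hat S$ exceeds $\mathcal C_2$ by $O(ND^{-1/4}\sqrt{\ln D})$.*

*Proof.* Constants may now depend on $W$, but not on $D$, which we take large. All estimates hold with high probability as $N\to\infty$. We have $k_*=Dw_*+O(1)$, and $\mu$ tends to $\mathbb E|W-w_*|/\mathbb EW\in(0,1)$ as $D\to\infty$.

Write a bisection as $S=S^0+2x$, so that $x_i\in\{0,-S_i^0\}$ and $\sum_ix_i=0$. Put

$$\Delta=-\sum_ik_ix_i=\sum_i|x_i|\,|k_i-k_*|,\qquad b=1+\Delta/N.$$

Then $b\le CD$, $m(S)=\mu-\Delta/M$, and

$$\mathcal E(S)-\mathcal E(S^0)=2\sum_ix_ih_i+4\sum_{(ij)}x_ix_j. \tag{16}$$

We first bound the linear term. Put $z_i=h_i-\mu k_i$. As $N\to\infty$, the pair $(k_i,z_i)$ at a random node converges in law to $(k,z)$. Here $k=\lceil DW\rceil$, and $z$ is a sum of $k$ independent centered variables with values $\pm1-\mu$. The node averages used below converge to the corresponding expectations, by uniform integrability of the degrees and (7). Hoeffding's inequality gives

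$$\mathbb E\big[(|z|-t)_+\mid k\big]\le C\sqrt k\,e^{-t^2/2k}. \tag{17}$$

Take $t=\mu|k-k_*|/4$. For a small fixed $\delta$, each degree within $\delta D$ of $k_*$ has probability at most $C/D$. For the other degrees, $t^2/k\ge\max(k,D)/C$. Hence $\sum_i(|z_i|-\mu|k_i-k_*|/4)_+\le CN$, and for all bisections

$$\sum_ix_ih_i=-\mu\Delta+\sum_ix_iz_i\le-\tfrac34\mu\Delta+CN. \tag{18}$$

For the quadratic term, let $e(A)$ count the edges inside a set $A$ of volume $V_A$. In a random ordering of the half-edges, the indicators of the positions occupied by $A$ are negatively associated. So are their products over disjoint pairs, and Chernoff bounds therefore apply to $e(A)$ [21]. Its mean is $V_A^2/4M+O(1)$. A union bound gives, simultaneously for all nonempty $A$,

$$\Big|e(A)-\frac{V_A^2}{4M}\Big|\le C\Big(\sqrt{s_AV_A^2/M}+s_A\Big),\qquad s_A=|A|\ln\frac{eN}{|A|}. \tag{19}$$

Let the support of $x$ have size $\eta N$ and volume $V$. For $v\ge1$, at most $CNv/D$ nodes have degree within $v$ of $k_*$, so $\eta\le Cv/D+b/v$. Taking $v=\sqrt{bD}$ gives

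$$\eta\le C\sqrt{b/D},\qquad V\le k_*\eta N+\Delta\le CN\sqrt{bD}.$$

With $A_\pm=\{x_i=\pm1\}$, we have $\sum_{(ij)}x_ix_j=2e(A_+)+2e(A_-)-e(A_+\cup A_-)$. Thus (19) yields

$$4\sum_{(ij)}x_ix_j=\frac{\Delta^2}M+O\Big(N\sqrt{b\,\eta\ln(e/\eta)}\Big). \tag{20}$$

Take an optimal bisection with $m(S)\ge0$, so that $\Delta^2/M\le\mu\Delta$. For it, (16) is nonnegative. Then (18) and (20) give $\mu\Delta/2\le CN\sqrt b$, which forces $b\le C$.

The bisection $\hat S$ maximizes $\sum_ix_ih_i$. Call this maximum $\Lambda$. Since $\Lambda\ge0$, (18) forces $b\le C$ for $\hat S$ as well.

For both bisections, $\eta\le CD^{-1/2}$ and (20) is $O(ND^{-1/4}\sqrt{\ln D})$. Up to this error, both cut-sizes equal $(M-\mathcal E(S^0))/2-\Lambda$. This proves the claim about $\hat S$. By (7), we also have $\mathcal E(S^0)=M\mu^2+o(N)$.

It remains to compute $\Lambda$. Because $\sum_ix_i=0$,

$$\Lambda=\min_\lambda\sum_i\big(S_i^0(\lambda-h_i)\big)_+,$$

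with the minimum attained at a median of the $h_i$. Put $\lambda=\mu k_*+\theta\sqrt D$ and $k=k_*+v\sqrt D$. Let $\zeta$ be a centered Gaussian of variance $(1-\mu^2)w_*$. We use the central limit theorem for $z/\sqrt D$, with (17) for domination. As $N\to\infty$ and then $D\to\infty$, the sum divided by $N$ converges to

$$f(w_*)\int_{-\infty}^{\infty}\mathbb E\big(\operatorname{sgn}(v)(\theta-\zeta)-\mu|v|\big)_+\,dv=\frac{f(w_*)}{2\mu}\Big[\theta^2+(1-\mu^2)w_*\Big].$$

The functions of $\theta$ are convex and their limit grows at infinity, so the minima converge too. Setting $\theta=0$ gives (15). ∎

As an example, take the degree distribution proportional to $k^{-3}$ above a large minimum degree, one of the families simulated in [5]. Here $f(w)=2w^{-3}$ on $[1,\infty)$, so $w_*=\sqrt2$, $w_*f(w_*)=1$ and $\mu\to\sqrt2-1$. Equation (15) becomes

$$\frac{\mathcal C_2}N=\frac{1-\mu^2}4\,\langle k\rangle-1+o(1),\qquad \frac{1-\mu^2}4\to\frac{\sqrt2-1}2\approx0.207.$$

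Erdős–Rényi graphs have coefficient $1/4$. At equal large mean degree, these scale free graphs therefore have the smaller minimum bisection, which reverses the ordering stated in [5].

In conclusion, $\langle\sqrt k\rangle$ is the correct scale for the two-way modularity, the maximum cut and the volume-balanced cut for every degree sequence on which it diverges. The prefactor is given by (5) and depends on the whole degree distribution. With equal numbers of nodes and a smooth degree distribution, the spin glass term disappears and the optimum is explicit. We have not treated partitions into more than two parts, dense simple graphs, or the order $L$ term of $\mathcal C_2$ when the degree distribution has an atom at its median. Lemma 4 also provides no rate of convergence.

---

[1] M. R. Garey and D. S. Johnson, *Computers and Intractability* (Freeman, 1979).

[2] Y. Fu and P. W. Anderson, J. Phys. A **19**, 1605 (1986).

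[3] A. Dembo, A. Montanari, and S. Sen, Ann. Probab. **45**, 1190 (2017).

[4] M. E. J. Newman and M. Girvan, Phys. Rev. E **69**, 026113 (2004).

[5] J. Reichardt and S. Bornholdt, arXiv:cond-mat/0606295.

[6] A. Jagannath, J. Ko, and S. Sen, Ann. Appl. Probab. **28**, 1536 (2018).

[7] S. Dhara, D. Mukherjee, and S. Sen, Electron. J. Probab. **22** (2017); arXiv:1611.03075.

[8] B. Huang, Electron. Commun. Probab. **23**, no. 51 (2018).

[9] C. McDiarmid and F. Skerman, Random Struct. Algorithms **57**, 211 (2020).

[10] V. Agdur, N. Kamčev, and F. Skerman, arXiv:2307.07271.

[11] F. L. Metz and T. Peron, arXiv:2110.11153.

[12] A. Auffinger and W.-K. Chen, Ann. Probab. **45**, 4617 (2017).

[13] W.-K. Chen, M. Handschy, and G. Lerman, Probab. Theory Relat. Fields **171**, 53 (2018), Section 2.

[14] S. Chatterjee, Ann. Probab. **34**, 2061 (2006).

[15] J. Salez, Combin. Probab. Comput. **25**, 436 (2016).

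[16] N. C. Wormald, "Models of random regular graphs," in *Surveys in Combinatorics* (Cambridge University Press, 1999).

[17] D. Panchenko, Ann. Probab. **43**, 3494 (2015).

[18] M. Talagrand, Ann. Math. **163**, 221 (2006).

[19] S. Janson, Combin. Probab. Comput. **18**, 205 (2009).

[20] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **348**, 751 (2016).

[21] K. Joag-Dev and F. Proschan, Ann. Statist. **11**, 286 (1983); D. Dubhashi and D. Ranjan, Random Struct. Algorithms **13**, 99 (1998).
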